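# Euclidean planes are the only obstruction to periodicity of nonexpansive maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-dimensional normed spaces in which every bounded orbit of every nonexpansive map converges to a periodic orbit. They are the spaces with no 1-complemented Euclidean plane, and in each such space the periods are uniformly bounded. The characterization was known for polyhedral norms and for strictly convex norms. We also solve the corresponding problem for order-preserving subhomogeneous maps on the interior of a cone. Finally, we show that for every norm, Thompson metric and Hilbert metric, the limit set of a bounded orbit is a finite union of tori.

## 1. Introduction

Throughout, $X$ is a finite-dimensional real vector space. A map is *nonexpansive* if it is 1-Lipschitz. The orbit of $x$ under $f$ *converges to a periodic orbit* if, for some $q\ge1$, the sequence $f^{qk}(x)$ converges as $k\to\infty$.

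A *1-complemented Euclidean plane* in a normed space is a subspace that is isometric to the Euclidean plane and is the range of a linear projection of norm one. Composing that projection with an irrational rotation gives a nonexpansive map with bounded orbits that do not converge to periodic orbits. The problem is whether this is the only obstruction.

### Previous results

- Lyubich [Ly] showed that it is the only obstruction for linear maps.
- For polyhedral norms, bounded orbits converge to periodic orbits, and the periods are uniformly bounded. This is due to Akcoglu and Krengel, Weller, Sine, Nussbaum and others; see [AK, Si, Nu] and [LN1, Chapter 4].
- Lemmens and van Gaans [LG] showed that it is the only obstruction when the norm is strictly convex.
- Duvall and Sontag [DS] showed that bounded trajectories of $C^1$ flows that are nonexpansive for a strictly convex norm have tori as limit sets.
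- Akian, Gaubert, Lemmens and Nussbaum [AGLN] proved that bounded orbits of continuous order-preserving subhomogeneous maps on polyhedral cones converge to periodic orbits.
- Lemmens [Le] proved the analogous statement for nonexpansive maps of strictly convex Hilbert geometries containing no hyperbolic plane.

The polyhedral arguments use the finiteness of the set of facets. The strictly convex arguments use the fact that nonexpansive retracts are convex, which makes the limiting dynamics affine or projective. Neither is available in general, and to our knowledge the general case has remained open.

### New results

**Theorem A.** *For any norm on $X$, the following are equivalent.*

1. *$X$ has no 1-complemented Euclidean plane.*
2. *Every bounded orbit of every nonexpansive $f:X\to X$ converges to a periodic orbit.*
3. *There is an integer $q\ge1$, depending only on the norm, such that $f^{qk}(x)$ converges whenever $f:X\to X$ is nonexpansive and the orbit of $x$ is bounded.*

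Next let $C\subset X$ be a closed convex cone with $C\cap(-C)=\{0\}$ and nonempty interior $C^\circ$, and order $X$ by $C$. A map $f$ is *subhomogeneous* if $tf(x)\le f(tx)$ for $0<t\le1$. A *Lorentz retract* of $C$ is a 3-dimensional subspace $E$ such that:

- $E$ meets $C^\circ$;
- $E\cap C$ is linearly isomorphic to $\{(t,c)\in\mathbb R\times\mathbb C:|c|\le t\}$;
- $E$ is the range of a linear projection $\Pi$ with $\Pi C\subset C$.

**Theorem B.** *The following are equivalent.*

1. *$C$ has no Lorentz retract.*
2. *For every order-preserving subhomogeneous $f:C^\circ\to C^\circ$, every orbit with compact closure in $C^\circ$ converges to a periodic orbit.*

The third result needs no hypothesis on the shape of the ball, cone or domain.

**Theorem C.** *Let $D$ be a closed convex subset of $X$ with any norm, or $C^\circ$ with Thompson's metric, or a bounded open convex set with Hilbert's metric. Let $f:D\to D$ be nonexpansive, and let $x$ have a bounded orbit. Then the restriction of $f$ to the limit set $\omega(x)$ is topologically conjugate to a minimal translation of $\mathbb T^m\times\mathbb Z/q\mathbb Z$, for some $m\ge0$ and $q\ge1$.*

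In particular, odometers and solenoids never occur.

Lemmens and Nussbaum [LN2] ask for which Hilbert geometries all orbits of nonexpansive maps with a fixed point converge to periodic orbits. We do not settle that question, but we obtain a sufficient condition that does not require strict convexity.

**Corollary D.** *If no tangent norm of a Hilbert geometry has a 1-complemented Euclidean plane, then every bounded orbit of every nonexpansive self-map converges to a periodic orbit.*

### Method

We start from the pinning argument of Lemmens, van Gaans and van Imhoff [LGI], which extended a theorem of Hirsch from polyhedral cones to all cones. They trap a point $z$ between periodic points on $z-\partial C$ and $z+\partial C$. Supporting functionals then give opposite linear inequalities for the image of $z$, which force equality.

For the cone $\{(t,v):\|v\|\le t\}$ and the monotone map $(t,v)\mapsto(t,Fv)$, this becomes Lemma 2 below. The same squeeze is used by Lins [Li].

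In [LGI], density of periodic points supplies enough functionals to fix $z$. Here we have only one functional for each chord. We use it once to exclude small subgroups of the limit group (Section 3), and once, in differentiated form, to exclude one-parameter subgroups (Section 5).

## 2. Preliminaries

### The spaces

Label the three settings of Theorem C by (N), (T) and (H). In each, the metric $d$ induces the usual topology, closed balls are compact and convex, and
$$d(a,b)=\max_{h\in\mathcal H}\,\bigl(h(b)-h(a)\bigr).$$
See [LN1, Chapter 2]. With a base point $x_0\in D$, the family $\mathcal H=-\mathcal H$ consists of:

- (N) the linear functionals of norm at most 1;
- (T) the functions $\pm\log\varphi$, where $\varphi$ lies in the dual cone $C^*$ and $\varphi(x_0)=1$;
- (H) the functions $\log(\varphi/\psi)$, where $\varphi,\psi$ are affine, positive on $D$, and equal to 1 at $x_0$.

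The *tangent norm* at $x$ is $\|v\|_x=\max_{h\in\mathcal H}Dh(x)v$. In case (N) it is the given norm. In case (T) it is $\min\{t\ge0:-tx\le v\le tx\}$.

We say that $z$ is *between* $a$ and $b$ if $d(a,z)+d(z,b)=d(a,b)$.

**Lemma 1.** *Given $x\in D$ and $\kappa>0$, there is $\rho>0$ such that the following hold for all $a,b$ at distance less than $\rho$ from $x$. In case (N) one can take $\rho=\infty$.*

*(a) For all $h\in\mathcal H$, $|h(b)-h(a)-Dh(x)(b-a)|\le\kappa\, d(a,b)$. Hence $\bigl|d(a,b)-\|b-a\|_x\bigr|\le\kappa\, d(a,b)$.*

*(b) If $0<s\le d(x,b)$, there is $z$ between $x$ and $b$ with $d(x,z)=s$ and*
$$\Bigl\|\frac{z-x}{s}-\frac{b-x}{d(x,b)}\Bigr\|_x\le2\kappa .$$

*Proof.* Part (a) holds because the second derivatives of the functions in $\mathcal H$ are uniformly bounded near $x$.

For (b) in cases (N) and (H), take $z$ on the segment $[x,b]$. The two vectors then have the same direction, and their norms are within $\kappa$ of 1.

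In case (T), the span of $x$ and $b$ has dimension at most two. Choose coordinates on it in which the cone is the positive orthant and all coordinates of $x$ equal 1. On this span $d(y,y')=\max_i|\log(y_i/y_i')|$, and $\|\cdot\|_x$ is the maximum norm. Put $\xi_i=(\log b_i)/d(x,b)$ and $z_i=e^{s\xi_i}$. Both vectors in (b) equal $\xi+O(\rho)$. ∎

**Lemma 2 (pinning).** *Let $F$ be nonexpansive, and let $h\in\mathcal H$ satisfy $h(Fb)-h(Fa)=d(a,b)$. If $z$ is between $a$ and $b$, then $h(Fz)-h(Fa)=d(a,z)$.*

*Proof.* The inequalities $h(Fz)-h(Fa)\le d(a,z)$ and $h(Fb)-h(Fz)\le d(z,b)$ add up to an equality. ∎

### Groups of maps

A *compact group of maps* is a set $G$ of nonexpansive self-maps of $D$ that is compact for locally uniform convergence and is an **abelian** group under composition. Its neutral element $r$ need not be the identity map. It is a retraction onto the closed connected set $M=r(D)$. Every $g\in G$ satisfies $g=gr=rg$, and $G$ acts faithfully on $M$ by isometries. Inverses are always taken in $G$.

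We use four facts.

**(G1) The limit group.** Suppose that a nonexpansive $f$ has a bounded orbit. By Arzelà–Ascoli, the closure of $\{f^k\}$ is a compact semigroup. The limit points of the powers of an element of a compact semigroup form an abelian group, so the limit points of $(f^k)$ form a compact group of maps $G$ (see, for example, [Ve]).

The powers of $fr$ are dense in $G$, and $\omega(x)=G\,rx$. The sequence $d(f^kx,f^krx)$ is nonincreasing and has a subsequence tending to 0, so it tends to 0. Thus, if $\omega(x)$ has $q<\infty$ points, then $f^{qk}(x)\to rx$.

**(G2) Structure of compact abelian groups** [HR]. If such a group is connected, the union of its one-parameter subgroups is dense. If it is totally disconnected, its Lie quotients are finite. If some neighbourhood of the identity contains no nontrivial closed subgroup, it is a Lie group, and hence the product of a torus and a finite group.

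**(G3) Fixed points.** A one-parameter subgroup $(g_t)$ of $G$ has a common fixed point in $M$. Indeed, take $x\in M$ and let
$$K=\{y\in D:d(y,z)\le\operatorname{diam}Gx\text{ for all }z\in Gx\}.$$
This set is nonempty, compact, convex and $G$-invariant. By Brouwer's theorem, the nested compact sets $K\cap\operatorname{Fix}(g_{2^{-j}})$ are nonempty. A point of their intersection is fixed by every $g_t$.

**(G4) Rescaled limits.** Let $G_j$ be compact groups of maps, let $x_j$ lie in the retract of $G_j$, and let $d_j=\operatorname{diam}G_jx_j>0$. Assume either that $D=X$ is a normed space, or that we are in case (T) or (H) with $x_j\to o\in D$ and $d_j\to0$. In the second case give $X$ the norm $\|\cdot\|_o$. For $g\in G_j$ put
$$\tilde g(v)=\bigl(g(x_j+d_jv)-x_j\bigr)/d_j .$$
By Lemma 1(a), these maps are $(1+o(1))$-Lipschitz on each bounded set, and $\|\tilde g(0)\|\le1+o(1)$, uniformly in $g$.

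Fix a free ultrafilter. Sending $(g_j)\in\prod G_j$ to the limit of $\tilde g_j$ along the ultrafilter respects composition. The closure $G_\infty$ of the set of these limits is therefore a compact group of maps of $X$. The orbit $G_\infty0$ is the Hausdorff limit, along the ultrafilter, of $(G_jx_j-x_j)/d_j$. It has diameter 1.

## 3. No small subgroups

**Lemma 3.** *There are an absolute constant $\kappa\in(0,\frac14)$ and an integer $K=K(\dim X)$ with the following property. Let $G$ be a compact group of maps, let $x\in M$, and take $\rho$ from Lemma 1. Then there are no closed subgroups $H_1,\dots,H_K$ whose orbit diameters $d_i=\operatorname{diam}H_ix$ satisfy*
$$3d_1<\rho,\qquad 0<d_{i+1}\le\kappa d_i\quad(1\le i<K).$$

*Proof.* Suppose such subgroups exist. Write $\|\cdot\|=\|\cdot\|_x$. The constants implicit in $O(\kappa)$ below are absolute.

Choose $g_i\in H_i$ with $d(x,g_ix)=d_i$, and put $s=d_K/2$. When $s\le d(x,b)\le2d_1$, let $z(b)$ be the point given by Lemma 1(b), and set
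$$e(b)=\frac{b-x}{d(x,b)},\qquad T_i(b)=\frac{g_iz(b)-g_ix}{s}.$$
These vectors have norm at most 2. Lemma 1 and nonexpansiveness give
$$\|T_i(b)-T_i(b')\|\le\|e(b)-e(b')\|+O(\kappa).\tag{1}$$
Since $d(x,g_i^{-1}x)=d_i$ and $d(g_ix,g_i^{-1}x)\le d_i$, we also have
$$\|e(g_ix)-e(g_i^{-1}x)\|\le1+\kappa.\tag{2}$$

Take $K>(1+4/\kappa)^{2\dim X}$. By the volume bound for separated sets, there are $i<j$ with
$$\|e(g_ix)-e(g_jx)\|\le\kappa,\qquad\|T_i(g_ix)-T_j(g_jx)\|\le\kappa.\tag{3}$$
Put $b^+=g_ig_j^{-1}x$ and $b^-=g_i^{-1}g_jx$. Then $d(b^\pm,g_i^{\pm1}x)=d_j\le\kappa d_i$. So $s\le d(x,b^\pm)\le 2d_1$ and $e(b^\pm)=e(g_i^{\pm1}x)+O(\kappa)$. By (1) and (3),
$$T_j(b^+)=T_j(g_jx)+O(\kappa)=T_i(g_ix)+O(\kappa),\qquad T_i(b^-)=T_i(g_i^{-1}x)+O(\kappa).$$
Now (1) and (2) give
$$\|T_j(b^+)-T_i(b^-)\|\le1+O(\kappa).\tag{4}$$

On the other hand, $g_j$ maps the pair $(x,b^+)$ isometrically to $(g_jx,g_ix)$, and $g_i$ maps $(x,b^-)$ isometrically to $(g_ix,g_jx)$. Choose $h\in\mathcal H$ with $h(g_ix)-h(g_jx)=d(g_ix,g_jx)$. Lemma 2, applied with $h$ and with $-h$, gives
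$$h(g_jz(b^+))-h(g_jx)=s,\qquad h(g_iz(b^-))-h(g_ix)=-s.$$
By Lemma 1(a), $Dh(x)\bigl(T_j(b^+)-T_i(b^-)\bigr)\ge2-2\kappa$. This contradicts (4) when $\kappa$ is small enough. ∎

**Corollary 4.** *Let $G$ be a compact group of maps, and let $G_x$ be the stabilizer of $x\in M$. Then $G/G_x$ is a Lie group. If $G$ has an infinite orbit, it has a nontrivial one-parameter subgroup.*

*Proof.* If $G/G_x$ were not a Lie group, it would have nontrivial closed subgroups in every neighbourhood of the identity. Their preimages $H$ would have arbitrarily small positive $\operatorname{diam}Hx$, contradicting Lemma 3. If $G/G_x$ is infinite, then (G2) shows that the identity component of $G$ is nontrivial, and so contains a nontrivial one-parameter subgroup. ∎

**Proof of Theorem C.** By (G1), $f|_{\omega(x)}$ is conjugate to the translation of $G/G_{rx}$ by an element with dense powers. By Corollary 4, this group is the product of a torus and a finite group. The finite factor is generated by one element, so it is cyclic. ∎

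## 4. Semigroups of derivatives

We treat Theorems A and B together. Give $X$ a norm. Let $\mathcal S$ be a closed convex set of linear maps $X\to X$ of norm at most 1 that contains $0$ and $I$ and is closed under composition. Let $\mathcal N$ be the set of Lipschitz maps $F:X\to X$ with $DF\in\mathcal S$ almost everywhere.

By mollification, $\mathcal N$ is the closure, for locally uniform convergence, of the set of smooth maps with all derivatives $DF(y)$ in $\mathcal S$. Hence $\mathcal N$ consists of nonexpansive maps and is closed and convex. It is also stable under composition, under translations, and under the rescalings in (G4).

Our hypothesis concerns linear maps only:

> **(L)** Every eigenvalue of modulus one of every element of $\mathcal S$ is a root of unity.

**Theorem E.** *If (L) holds, there is a number $q_0$ such that every orbit of every compact group of maps $G\subset\mathcal N$ has at most $q_0$ points.*

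We need three lemmas. The first is a form of Clarke's chain rule for generalized Jacobians.

**Lemma 5.** *Let $F\in\mathcal N$, and let $u$ map an open subset of $\mathbb R^l$ to $X$. Suppose $u$ and $F\circ u$ are differentiable at $p$, and let $W$ be a neighbourhood of $u(p)$. Then $D(F\circ u)(p)=L\,Du(p)$ for some $L$ in the closed convex hull of $\mathcal S\cap\{DF(y):y\in W\}$.*

*Proof.* Put $a=u(p)$, $U=Du(p)$ and $V=D(F\circ u)(p)$. Since $F$ is Lipschitz, $F(a+Uw)=F(a)+Vw+o(|w|)$.

Let $F_t$ be a mollification of $F$ at scale $t^2$, so that $F_t-F=O(t^2)$. Let $L_t$ be the mean of $DF_t(a+Uw)$ over $w\in[0,t]^l$. Integrating in each coordinate direction shows that $L_tU\to V$ as $t\to0$. For small $t$, the map $L_t$ lies in the stated hull. Take a limit point of $L_t$. ∎

**Lemma 6.** *Let $r\in\mathcal N$ be a retraction onto $M$, and let $O$ be relatively open in $M$. Suppose $\operatorname{rank}Dr\le k$ wherever $Dr$ exists in $r^{-1}(O)$. If $u$ takes values in $O$ and is differentiable at $p$, then there is a projection $Q\in\mathcal S$ of rank at most $k$ with $Q\,Du(p)=Du(p)$.*

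*Proof.* Since $r\circ u=u$, Lemma 5 gives $L\,Du(p)=Du(p)$, with $L$ in the closed convex hull of the elements of $\mathcal S$ of rank at most $k$. The Cesàro means of the powers of $L$ converge to a projection $Q\in\mathcal S$ onto $\ker(L-I)$, and $QL=Q$.

If $A\in\mathcal S$ has rank at most $k$, then $QA$ has at most $k$ nonzero eigenvalues, each of modulus at most 1. So $\operatorname{tr}QA\le k$. It follows that $\operatorname{rank}Q=\operatorname{tr}QL\le k$. ∎

Give $\mathbb R^k$ the Euclidean norm $|\cdot|$. For $\varepsilon>0$, let $\mathcal U_\varepsilon$ be the compact set of linear maps $U:\mathbb R^k\to X$ with $\varepsilon|w|\le\|Uw\|\le|w|$ for all $w$. Write $\mathcal SU=\{AU:A\in\mathcal S\}$.

**Lemma 7.** *Assume (L). For each $k$ and $\varepsilon$ there is a constant $\Gamma$ with the following property. If $N\ge 1$, $U_0,\dots,U_N\in\mathcal U_\varepsilon$, and $E_1,\dots,E_N$ are $k\times k$ matrices with*
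$$U_j(I+E_j),\ U_j(I-E_j)\in\mathcal SU_{j-1}\qquad(1\le j\le N),$$
*then $\sum_j\|E_j\|\le\Gamma$.*

*Proof.* By convexity and the semigroup property, whenever $a<b$ and all $|c_j|\le1$,
$$U_b(I+c_bE_b)\cdots(I+c_{a+1}E_{a+1})\in\mathcal SU_a.\tag{5}$$

Suppose the sums are unbounded. Each $\|E_j\|$ is at most $1/\varepsilon$. So some chains split into arbitrarily many consecutive blocks, each with sum at least 1. By compactness of $\mathcal U_\varepsilon$, we find chains and indices $a<b$ with $\|U_a-U_b\|$ arbitrarily small and $\Sigma:=\sum_{a<j\le b}\|E_j\|\ge1$.

Some matrix entry $\ell$ satisfies $\sum_{a<j\le b}|\ell(E_j)|\ge\Sigma/k^2$. Put
$$B=\Sigma^{-1}\sum_{a<j\le b}\operatorname{sgn}(\ell(E_j))\,E_j,\qquad\text{so that }k^{-2}\le\|B\|\le1.$$
Fix $\eta\in(0,1)$, and apply (5) with $c_j=\pm\eta\,\Sigma^{-1}\operatorname{sgn}\ell(E_j)$. This gives matrices $T^\pm$ with
$$U_bT^\pm\in\mathcal SU_a,\qquad\|T^\pm-(I\pm\eta B)\|\le e^\eta-1-\eta\le\eta^2.$$

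Let $\|U_a-U_b\|\to0$ and pass to a subsequence. We obtain $U_\eta\in\mathcal U_\varepsilon$ and matrices $B_\eta,T_\eta^\pm$ that satisfy the same norm estimates, with $U_\eta T^\pm_\eta\in\mathcal SU_\eta$. Hence $U_\eta(T_\eta^\pm)^{\lfloor t/\eta\rfloor}\in\mathcal SU_\eta$ for $t\ge0$. Now let $\eta\to0$ along a subsequence. We obtain an injective $U$ and a matrix $B\ne0$ with
$$Ue^{tB}\in\mathcal SU\qquad\text{for all }t\in\mathbb R.$$

Thus $e^{tB}$ is bounded on $\mathbb R$, so $B$ has an eigenvalue $i\alpha$ with $\alpha$ real and nonzero. Any $A\in\mathcal S$ with $AU=Ue^{tB}$ has the eigenvalue $e^{it\alpha}$. Choosing $t\alpha/2\pi$ irrational contradicts (L). ∎

## 5. No one-parameter subgroups

**Proposition 8.** *Assume (L). Then every one-parameter subgroup $(g_t)$ of a compact group of maps $G\subset\mathcal N$ is trivial.*

The idea is to move a disc in $M$ many times, by averaging its images under $g_t$ and $g_{-t}$ and retracting. After $N$ steps with $t\sqrt N$ small, the disc has hardly moved, so its derivative has not collapsed. Pinning shows, however, that each step contributes at least a constant times $t$, on average, to the sum in Lemma 7. Taking $t^{-1}\ll N\ll t^{-2}$ gives a contradiction.

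*Proof.* Suppose $(g_t)$ is nontrivial. By (G3), we may translate so that every $g_t$ fixes 0. Then $\|g_ta\|=\|a\|$ for $a\in M$. The set
$$O=\{a\in M:g_ta\ne a\text{ for some }t\}$$
is nonempty and relatively open in $M$.

**Step 1. A disc that cannot collapse.** Let $k$ be the largest rank of $Dr$ at points of differentiability in $r^{-1}(O)$. Then $k\ge1$. Otherwise $r^{-1}(a)$ would be nonempty, open and closed for $a\in O$, although it does not contain 0.

Choose $y_0\in r^{-1}(O)$ where the rank is $k$, and put $a_0=r(y_0)$. Choose linear maps $W:\mathbb R^k\to X$ and $P:X\to\mathbb R^k$ with $\|W\|\le1$ and $P\,Dr(y_0)\,W=I$. Rescale time so that $g_1a_0\ne a_0$. Then there are $\beta,R>0$ with
$$a_0\in O':=\{a\in M:\|g_1a-a\|>\beta,\ \|a\|<R\}\subset O.$$

Let $B\subset\mathbb R^k$ be a closed ball about 0 of radius $\rho$, and put $u_0(p)=r(y_0+Wp)$. Take $\rho$ so small that $u_0(B)\subset O'$ and $|P(u_0(p)-a_0)-p|\le\rho/4$ on $B$. Fix $\eta>0$ such that $\|P\|\eta\le\rho/4$ and every point of $M$ within $\eta$ of $u_0(B)$ lies in $O'$. Put $\varepsilon=\frac12(2\|P\|)^{-k}$. We claim:

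> $(*)$ If $u:B\to X$ is 1-Lipschitz and uniformly within $\eta$ of $u_0$, then $Du(p)\in\mathcal U_\varepsilon$ on a set of measure at least $\varepsilon\operatorname{vol}B$.

The map $p\mapsto P(u(p)-a_0)$ is within $\rho/2$ of the identity. By Brouwer's theorem, its image contains the ball of radius $\rho/2$ about 0. By the area formula, the mean of $|\det(P\,Du)|$ over $B$ is at least $2^{-k}$.

Let $\sigma=\min_{|w|=1}\|Du\,w\|$. Then $\sigma\le1$ and $|\det(P\,Du)|\le\|P\|^k\sigma$. So $\sigma$ has mean at least $2\varepsilon$, and $(*)$ follows.

**Step 2. An equivariant contraction.** Let $m\ge2$ be an integer, which will tend to infinity. The constants of Step 1 do not depend on $m$. Put
$$g=g_{1/(2m^2)},\qquad N=m^3,\qquad\lambda=m^{-4},\qquad\delta(a)=\|ga-g^{-1}a\|.$$
The function $\delta$ is 2-Lipschitz. Since $g_1=(g^2)^{m^2}$, we have $\delta\ge\beta/m^2$ on $O'$.

Consider the set of $(1-\lambda)$-Lipschitz maps $\Phi\in\mathcal N$ with $\|\Phi a-a\|\le\lambda\|a\|$ for all $a\in M$. It contains $(1-\lambda)I$, is compact and convex, and is preserved by the continuous map $\Phi\mapsto g\Phi g^{-1}$. By the Schauder–Tychonoff theorem, it contains a map $\Phi$ with $\Phi=g\Phi g^{-1}$. This $\Phi$ fixes 0, takes values in $M$, and commutes with $g$ and $g^{-1}$. Therefore
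$$\delta(\Phi a)\le(1-\lambda)\delta(a).\tag{6}$$

**Step 3. A random iteration.** Choose $p\in B$, $s_j\in[0,1]$ and $\theta_j\in[-\lambda,\lambda]$, for $1\le j\le N$, independently and uniformly. Starting from $u_0=u_0(p)$, define
$$\begin{aligned}
v_j&=r\bigl((1-s_j)u_{j-1}+s_j\Phi u_{j-1}\bigr),& e_j&=gv_j-g^{-1}v_j,\\
z_j&=\tfrac12(gv_j+g^{-1}v_j)+\theta_je_j,& u_j&=r(z_j).
\end{aligned}$$
These are Lipschitz functions of all the variables jointly. The maps $u_j$ and $v_j$ are 1-Lipschitz in $p$, and their values have norm less than $R$. Also $\|v_j-u_{j-1}\|\le\lambda R$.

For $a=u_0(p)$ and $i\in\mathbb Z$, nonexpansiveness gives
$$\|u_j-g^ia\|\le\tfrac12\|u_{j-1}-g^{i-1}a\|+\tfrac12\|u_{j-1}-g^{i+1}a\|+3\lambda R.$$
We iterate this, as in Chernoff's $\sqrt n$ lemma. If $S_j$ is an auxiliary simple random walk on $\mathbb Z$ started at 0, then
$$\|u_j-a\|\le\mathbb E_S\|a-g_{S_j/(2m^2)}\,a\|+3R/m\qquad(j\le N).$$
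The variable $S_j/(2m^2)$ has mean 0 and variance at most $1/(4m)$. The quantity $\|a-g_ta\|$ is at most $2R$, and it tends to 0 as $t\to0$, uniformly for $a\in u_0(B)$. So the right side tends to 0 as $m\to\infty$, uniformly in $j$ and in all the variables.

Thus, for large $m$, every $u_j$ and $v_j$ is within $\eta$ of $u_0(p)$, and hence lies in $O'$. By $(*)$ and Fubini's theorem,
$$\mathbb P\,(D_pu_N\in\mathcal U_\varepsilon)\ge\varepsilon.\tag{7}$$

**Step 4. A sum that is usually large.** Define, almost everywhere,
$$Y_j=\frac1{2\lambda R}\Bigl|\frac{\partial\,\delta(v_j)}{\partial s_j}\Bigr|\in[0,1].$$
As $s_j$ runs from 0 to 1, the point $v_j$ moves from $u_{j-1}$ to $\Phi u_{j-1}$. By (6), for all values of $p$ and of the variables with index less than $j$,
$$\int_0^1Y_j\,ds_j\ge\frac{\lambda\,\delta(u_{j-1})}{2\lambda R}\ge\frac{\beta}{2Rm^2}.$$
Use $e^{-y}\le1-y/2$ on $[0,1]$, and integrate out the variables in reverse order. This gives
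$$\mathbb E\exp\Bigl(-\sum_{j=1}^NY_j\Bigr)\le\Bigl(1-\frac\beta{4Rm^2}\Bigr)^{m^3}\longrightarrow0\qquad(m\to\infty).\tag{8}$$

**Step 5. The sum is bounded on the event in (7).** By Rademacher's theorem, all the maps $u_j$, $v_j$, $g^{\pm1}v_j$ and $\delta(v_j)$ are differentiable in all variables jointly at almost every point. Fix such a point at which $D_pu_N\in\mathcal U_\varepsilon$. Write $D$ for the full differential, and put $U_j=D_pu_j$ and $V_j=D_pv_j$.

Lemma 5 gives
$$V_j\in\mathcal SU_{j-1},\qquad D_p(g^{\pm1}v_j)\in\mathcal SV_j,\qquad U_j\in\mathcal SV_j.$$
Elements of $\mathcal S$ have norm at most 1, so all $U_j$ and $V_j$ belong to $\mathcal U_\varepsilon$. In particular they have rank $k$.

By Lemma 5, $Du_j=L\,Dz_j$ for some $L\in\mathcal S$. By Lemma 6, there is a projection $Q\in\mathcal S$ of rank at most $k$ with $Q\,Du_j=Du_j$. Its range must equal that of $U_j$. After replacing $L$ by $QL$, we may assume that $L$ maps $X$ into the range of $U_j$. We can therefore define a $k\times k$ matrix $E_j$ by
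$$4\,U_jE_j=L\,D_pe_j .$$
Since $|\theta_j|\le\frac14$, both maps $D_pz_j\pm\frac14D_pe_j$ are convex combinations of $D_p(gv_j)$ and $D_p(g^{-1}v_j)$. Hence
$$U_j(I\pm E_j)=L\bigl(D_pz_j\pm\tfrac14D_pe_j\bigr)\in\mathcal SU_{j-1}.$$
Lemma 7 gives $\sum_j\|E_j\|\le\Gamma$, where $\Gamma$ does not depend on $m$.

We now use pinning to compare $Y_j$ with $E_j$. Choose a functional $\varphi$ of norm one with $\varphi(e_j)=\|e_j\|$ at our point. When only $\theta_j$ varies, $z_j$ moves along the segment from $g^{-1}v_j$ to $gv_j$, and $r$ fixes both endpoints. Lemma 2 gives
$$\varphi(u_j)=\varphi(g^{-1}v_j)+(\tfrac12+\theta_j)\|e_j\|.$$
Differentiating in $\theta_j$ gives $\varphi(Le_j)=\|e_j\|$.

Now keep $\varphi$ and $L$ fixed and let $p$ vary. The function $\delta(v_j)-\varphi(Le_j)$ is nonnegative, and it vanishes at our point. So its derivative there is zero:
$$D_p\,\delta(v_j)=\varphi L\,D_pe_j=4\,\varphi\,U_jE_j.\tag{9}$$

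By Lemma 6, $Dv_j$ has rank at most $k$, so its range equals that of $V_j$. Hence $\partial v_j/\partial s_j=V_jw$ for some $w\in\mathbb R^k$. Since $\|\partial v_j/\partial s_j\|\le\lambda R$, we have $|w|\le\lambda R/\varepsilon$. Because $\delta$ is Lipschitz, two directions in which $v_j$ has the same derivative give the same derivative of $\delta(v_j)$. So
$$\frac{\partial\,\delta(v_j)}{\partial s_j}=D_p\,\delta(v_j)\,w.$$
With (9), this gives $Y_j\le2\|E_j\|/\varepsilon$.

Thus $\sum_jY_j\le2\Gamma/\varepsilon$ almost everywhere on the event in (7). The expectation in (8) is therefore at least $\varepsilon e^{-2\Gamma/\varepsilon}$ for all large $m$. This contradicts (8). ∎

**Proof of Theorem E.** By Corollary 4 and Proposition 8, every compact group of maps in $\mathcal N$ has finite orbits. It remains to bound their size.

Take $\kappa$ and $K$ from Lemma 3. We claim that there is $n_0$ such that, for every compact group of maps $G\subset\mathcal N$ and every $x\in M$, some closed subgroup $H$ of index at most $n_0$ satisfies $\operatorname{diam}Hx\le\kappa\operatorname{diam}Gx$.

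Otherwise, choose $G_j$ and $x_j$ for which no subgroup of index at most $j$ works. Then $d_j=\operatorname{diam}G_jx_j>0$. Form $G_\infty\subset\mathcal N$ as in (G4). The orbit $G_\infty0$ is finite, with $l$ points, say. Choose $\gamma\in(0,\kappa)$ so that these points are more than $3\gamma$ apart.

For some $j\ge l$, the set $(G_jx_j-x_j)/d_j$ lies within $\gamma/2$ of $G_\infty0$. Every distance in $G_jx_j$ is then either at most $\gamma d_j$ or greater than $2\gamma d_j$. Consequently
$$H=\{g\in G_j:\|gx_j-x_j\|\le\gamma d_j\}$$
is a closed subgroup of index at most $l$, with $\operatorname{diam}Hx_j\le\gamma d_j$. This contradiction proves the claim.

Apply the claim repeatedly to obtain $G=H_1\supset\dots\supset H_K$. By Lemma 3 with $\rho=\infty$, the group $H_K$ fixes $x$. Hence $Gx$ has at most $n_0^K$ points. This covers all orbits, since $Gy=G\,ry$ for every $y\in X$. ∎

## 6. Identifying the obstruction

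Suppose (L) fails for some $A\in\mathcal S$. The limit points of the powers of $A$ form an infinite compact abelian group of linear maps in $\mathcal S$. It is a Lie group, so it contains a circle.

Under this circle, the range of the neutral element splits into a fixed subspace $Y$ and planes rotated with positive integer speeds. Let $\nu$ be the largest speed, and let $Z\ne0$ be the sum of the planes of speed $\nu$. The rotations make $Z$ a complex vector space. Averaging over the subgroup of order $\nu$ gives a projection in $\mathcal S$ onto $Y\oplus Z$. Write it as $P_Y+P_Z$, according to its components in $Y$ and $Z$. Composing it with the elements of the circle gives
$$R_\theta:=P_Y+e^{i\theta}P_Z\in\mathcal S\quad(\theta\in\mathbb R),\qquad R_\theta R_{\theta'}=R_{\theta+\theta'}.\tag{10}$$
In particular, $\|cz\|=|c|\,\|z\|$ for $c\in\mathbb C$ and $z\in Z$.

**Proof of Theorem A.** The implication (3)⇒(2) is trivial, and (2)⇒(1) was noted in the introduction.

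Assume (1). Let $\mathcal S$ consist of all linear maps of norm at most 1, so that $\mathcal N$ consists of all nonexpansive maps. Then (L) holds. This is Lyubich's theorem, and it follows from (10): the projection $P_Z=\frac12(R_0-R_\pi)$ has norm one, and the complex Hahn–Banach theorem gives a norm-one projection of $Z$ onto a complex line, which is a Euclidean plane.

By Theorem E and (G1), statement (3) holds with $q=q_0!$. ∎

For the remaining results we pass to a tangent space.

**Lemma 9.** *In case (T) or (H), suppose a nonexpansive $f$ has a bounded orbit that does not converge to a periodic orbit. Then, for some $o\in D$, there is a compact group of maps of $(X,\|\cdot\|_o)$ with an infinite orbit. If $f$ is order-preserving, so are the maps in this group.*

*Proof.* By (G1) and Corollary 4, the limit group of $f$ has a nontrivial one-parameter subgroup. Its closure $G'$ is connected. By (G3), the fixed set of $G'$ is a nonempty proper closed subset of the connected set $M$. So there are non-fixed points $x_j\in M$ converging to a fixed point $o$.

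The orbits $G'x_j$ are connected, and their diameters are positive and tend to 0. Apply (G4) with $G_j=G'$. The orbit $G_\infty0$ is a Hausdorff limit of connected compact sets and has diameter 1, so it is infinite. Preservation of the order passes to iterates, rescalings and limits. ∎

**Proof of Corollary D.** If the conclusion failed, Lemma 9 would give a compact group of maps of some $(X,\|\cdot\|_o)$ with an infinite orbit. By Theorem E, (L) would fail for the linear maps of norm at most 1 on this space. As in the proof of Theorem A, the space would then have a 1-complemented Euclidean plane. ∎

**Proof of Theorem B.** Suppose $E$ is a Lorentz retract, with projection $\Pi$. Since $E$ meets $C^\circ$, the relative interior of $E\cap C$ lies in $C^\circ$. In particular, the axis point $o=(1,0)$ lies in $C^\circ$. Compose $\Pi$ with an irrational rotation about this axis. The resulting linear map is order-preserving and fixes $o$, so it preserves each order interval $[t^{-1}o,to]$ with $t\geq 1$. It therefore maps $C^\circ$ into itself with relatively compact orbits, and it violates (2).

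Conversely, suppose $f$ violates (2). An order-preserving subhomogeneous map is nonexpansive for Thompson's metric [LN1, Lemma 2.1.7]. So Lemma 9 gives $o\in C^\circ$ and a compact group of order-preserving maps of $(X,\|\cdot\|_o)$ with an infinite orbit. The derivatives of these maps lie in
$$\mathcal S=\{A:AC\subset C,\ Ao\le o\},$$
which is the set of order-preserving linear maps of norm at most 1 for $\|\cdot\|_o$. By Theorem E, (L) fails for $\mathcal S$, so we have the maps (10).

Applying $R_0$ and $R_\pi$ to $R_\pi o\le o$ gives $R_\pi o\le R_0o\le R_\pi o$. Hence $P_Zo=0$.

Choose $w\in Z$ with $\|w\|_o=1$. After replacing $w$ by $-w$ if necessary, there is $\psi\in C^*$ with $\psi(o)=\psi(w)=1$. Define
$$\ell(v)=\psi(P_Yv),\qquad\zeta(v)=\psi(P_Zv)-i\,\psi(iP_Zv).$$
The map $\zeta$ is complex linear on $Z$, and $\psi(R_\theta v)=\ell(v)+\operatorname{Re}(e^{i\theta}\zeta(v))$. For $v\in C$ this is nonnegative for every $\theta$, so $|\zeta|\le\ell$ on $C$. Taking $v=o+w\in C$ gives
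$$1=\operatorname{Re}\zeta(w)\le|\zeta(w)|\le\ell(o)=\psi(R_0o)\le1.$$
Thus $\zeta(w)=\ell(o)=1$, while $\zeta(o)=0$ and $\ell$ vanishes on $Z$. It follows that
$$\Pi v=\ell(v)\,o+\zeta(v)\,w$$
is a projection onto $E=\mathbb Ro\oplus\mathbb Cw$.

If $to+cw\in C$, then $|c|\le t$, because $|\zeta|\le\ell$ on $C$. If $|c|\le t$, then $to+cw\in C$, because $\|cw\|_o=|c|$. Hence $E\cap C=\{to+cw:|c|\le t\}$ and $\Pi C\subset C$. So $E$ is a Lorentz retract. ∎
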